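\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Stab}{\mathbf{Stab}}
\newcommand{\MaxStab}{\mathbf{MaxStab}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\dd}{\,\mathrm{d}}

\title{On the $\Phi$-Stability of Balanced Boolean Functions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For which convex $\Phi$ and which correlations $\rho$ does a dictator maximize $\E[\Phi(T_\rho f)]$ among balanced Boolean functions $f$? Yu proved that it does for the symmetric $\alpha$-stability when $\alpha\in[2,5]$, or when $\alpha\in[1,2)$ and $\rho\le\rho^*\approx0.461491$. He also proved it for the asymmetric $\alpha$-stability when $\alpha\in[2,3]$, or when $\alpha\in(1,2)$ and $\rho$ is at most an explicit threshold. We give a short proof of both theorems, with the same ranges. Taylor's formula and Parseval's identity reduce the question to a comparison of two averages of $\Phi''$, and in each case the comparison takes a few lines by hand. No optimization theory or computer algebra is used. The proof also shows that for $0<\rho<1$ there are no other maximizers.
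\end{abstract}

\section{Introduction}

Equip $\{-1,1\}^n$ with the uniform measure and fix $\rho\in[0,1]$. Throughout,
\[
p:=\frac{1-\rho}{2},\qquad q:=\frac{1+\rho}{2}.
\]
The noise operator is defined by $T_\rho f(\mathbf x):=\E f(\mathbf Y)$, where $\mathbf Y$ arises from $\mathbf x$ by flipping each coordinate independently with probability $p$. A Boolean function $f:\{-1,1\}^n\to\{0,1\}$ is \emph{balanced} if $\E f=\frac12$. The \emph{dictators} are the functions $(1\pm x_i)/2$.

\begin{definition}
Let $\Phi:[0,1]\to\mathbb R$ be continuous and convex. The \emph{$\Phi$-stability} of $f$ is $\Stab_\Phi[f]:=\E[\Phi(T_\rho f)]$. Its maximum over balanced Boolean functions is denoted by $\MaxStab_\Phi(\frac12)$.
\end{definition}

The $\Phi$-stability of a dictator is $\frac12(\Phi(p)+\Phi(q))$. Two families of functions $\Phi$ have received most of the attention. They are
\[
\Phi_\alpha(t):=\frac{t^\alpha-t}{\alpha-1}\quad(\alpha>1),\qquad
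\Phi_1(t):=t\ln t,\qquad
\Phi_\alpha^{\sym}(t):=\Phi_\alpha(t)+\Phi_\alpha(1-t),
\]
with $0\ln0:=0$. The maxima for $\Phi_\alpha$ and $\Phi_\alpha^\sym$ are written $\MaxStab_\alpha(\frac12)$ and $\MaxStab^\sym_\alpha(\frac12)$, and are called the maximal \emph{asymmetric} and \emph{symmetric $\alpha$-stabilities}. Yu \cite{Yu} combined questions of Courtade and Kumar \cite{CK} ($\alpha=1$), Li and M\'edard \cite{LM} ($1<\alpha<2$), and Mossel and O'Donnell \cite{MO} (integer $\alpha$) as follows.

\begin{conjecture}
Dictators attain both $\MaxStab_\alpha(\frac12)$ and $\MaxStab^\sym_\alpha(\frac12)$ whenever $1\le\alpha\le9$.
\end{conjecture}

\subsection{Our Contributions}

We give a new proof of the two main theorems of \cite{Yu}. Let $\rho^*\approx0.461491$ be the zero in $(0,1)$ of
\[
\psi(\rho):=(1+\rho^2)\ln\frac{1+\rho}{2}-(1-\rho)^2\ln\frac{1-\rho}{2}.
\]
For $\alpha\in(1,2)$, let $\theta(\alpha)$ be the zero in $(0,1)$ of
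\[
\kappa_\alpha(x):=x^{2-\alpha}+\frac{1-x}{\alpha}-1.
\]
We check in Sections \ref{sec:one} and \ref{sec:asymlow} that these zeros exist and are unique.

\begin{theorem}[{\cite[Theorem 1]{Yu}}]\label{thm:sym}
Dictators attain $\MaxStab^\sym_\alpha(\frac12)$ if $\alpha\in[2,5]$ and $0\le\rho\le1$, and also if $\alpha\in[1,2)$ and $0\le\rho\le\rho^*$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{Yu}}]\label{thm:asym}
Dictators attain $\MaxStab_\alpha(\frac12)$ if $\alpha\in[2,3]$ and $0\le\rho\le1$, and also if $\alpha\in(1,2)$ and $0\le\rho\le\frac{1-\theta(\alpha)}{1+\theta(\alpha)}$.
\end{theorem}

The idea is to expand $\Phi(T_\rho f)$ around $p+\rho f$, which is what $T_\rho f$ would be if $f$ were a dictator. This base point takes only two values, and on two points $\Phi'$ agrees with an affine function. The first-order Taylor term is therefore a quadratic form in $f$. By Parseval's identity, it absorbs the remainder as soon as one average of $\Phi''$ is bounded by another. The resulting criterion, Theorem \ref{thm:crit}, also gives uniqueness of the maximizers.

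\subsection{Related Works}

The case $\alpha=2$ goes back to Witsenhausen \cite{Wit}, and the symmetric case $\alpha=3$ is in \cite{MO}. Samorodnitsky \cite{Sam} proved the Courtade--Kumar conjecture for all sufficiently small $\rho$.

The closest work is \cite{Yu} itself, and the Fourier inequality that we use is the one behind \cite[Theorem 3]{Yu}. There it becomes a constraint in an optimization problem over probability distributions. Yu bounds the support of an optimizer, verifies a constraint qualification, and classifies the Karush--Kuhn--Tucker points. He then solves the remaining one-variable problems, with the help of Mathematica in the asymmetric case, and reaches some exponents by an interpolation argument of Barnes and \"Ozg\"ur \cite{BO}. We replace these steps by one pointwise inequality, which can be read as an explicit dual solution of his problem. Polynomial majorants are a classical tool for moment problems \cite{KSt}, and quadratic bounds on entropy are also among the ingredients of \cite{KS,KT}. Our passage from $\alpha=1$ to $\alpha\in(1,2)$ is a pointwise analogue of the one in \cite{BO}.

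Much larger ranges are now known. After further progress in \cite{YuLocal}, the Courtade--Kumar conjecture was proved in 2026 by Ky and Tran \cite{KT}, Chen et al.\ \cite{Chen}, Mahdavifar and Beirami \cite{MB}, Kramer and Saglam \cite{KS}, and OpenAI \cite{OAI}. Yu \cite{Yu78} settled the Li--M\'edard conjecture using the Hellinger estimates of \cite{OAI}. Javanmard, Mirrokni, and Woodruff \cite{JMW} proved the symmetric conjecture for exponents up to $9$, using machine-checked numerical certificates. These proofs are far longer than the one below, and we use none of them. We claim no new range of parameters. We also do not treat the bounds for other means or the refinements of the Friedgut--Kalai--Naor theorem in \cite{Yu}, which Theorems \ref{thm:sym} and \ref{thm:asym} do not need.

\subsection{Organization}

Section \ref{sec:main} proves the criterion and states where it holds. Sections \ref{sec:sym} and \ref{sec:asym} verify it, which completes the proofs of Theorems \ref{thm:sym} and \ref{thm:asym}. Section \ref{sec:converse} is a supplement showing that the criterion is exactly as strong as Yu's optimization problem for proving that dictators are optimal.

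\section{Main Results}\label{sec:main}

If $\rho\in\{0,1\}$, all balanced Boolean functions have the same $\Phi$-stability. From now on we assume $0<\rho<1$. For a continuous function $w:(0,1)\to(0,\infty)$, define
\[
\lambda_w:=\frac1{q-p}\int_p^q w(t)\dd t,\qquad
R_w(y,t):=\int_0^1(1-s)\,w\bigl((1-s)y+st\bigr)\dd s.
\]
Our criterion is
\begin{equation}\label{eq:C}
R_w(y,t)\le\lambda_w\qquad\text{for all }y\in\{p,q\}\text{ and }t\in(0,1).\tag{C}
\end{equation}
It is unchanged when $w$ is multiplied by a positive constant.

Write $f=\sum_{A\subseteq[n]}\hat f_A\chi_A$ in the orthonormal basis $\chi_A(\mathbf x)=\prod_{i\in A}x_i$, and put $\mathbf W_k:=\sum_{|A|=k}\hat f_A^2$. Independence of the flips gives $T_\rho\chi_A=\rho^{|A|}\chi_A$.

\begin{theorem}\label{thm:crit}
Let $\Phi$ be continuous on $[0,1]$ and $C^2$ on $(0,1)$, with $w:=\Phi''>0$. If \eqref{eq:C} holds, then every balanced Boolean function $f$ satisfies
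\[
\Stab_\Phi[f]\le\frac{\Phi(p)+\Phi(q)}2-\lambda_w\sum_{k\ge2}\rho^k(\rho-\rho^k)\,\mathbf W_k .
\]
In particular, the functions attaining $\MaxStab_\Phi(\frac12)$ are exactly the dictators.
\end{theorem}

\begin{proof}
Let $g:=T_\rho f$ and $h:=p+\rho f=\frac12+\rho(f-\frac12)$. Then $0<g<1$, the function $h$ is uniformly distributed on $\{p,q\}$, and $\E g=\E h=\frac12$. Since $\lambda_w$ is the slope of the chord of $\Phi'$ between $p$ and $q$,
\[
\Phi'(h)=c+\lambda_w\bigl(h-\tfrac12\bigr),\qquad\text{where }c:=\tfrac12\bigl(\Phi'(p)+\Phi'(q)\bigr).
\]
Taylor's formula with integral remainder therefore gives
\begin{align}
\Phi(g)-\Phi(h)&=\Phi'(h)(g-h)+R_w(h,g)(g-h)^2\notag\\
&=c\,(g-h)+\lambda_w\bigl(g-\tfrac12\bigr)(g-h)+\bigl(R_w(h,g)-\lambda_w\bigr)(g-h)^2.\label{eq:id}
\end{align}
The first term in \eqref{eq:id} has mean zero, and the last is nonpositive by \eqref{eq:C}. For the middle term, Parseval's identity gives
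\[
\E\bigl[(g-\tfrac12)(g-h)\bigr]=\sum_{k\ge1}\rho^k(\rho^k-\rho)\,\mathbf W_k .
\]
Taking expectations in \eqref{eq:id} proves the inequality.

Dictators give equality, so they are maximizers. Any maximizer has $\mathbf W_k=0$ for $k\ge2$, and thus equals $\frac12+\sum_i a_ix_i$ with $\sum_i a_i^2=\frac14$. Flipping $x_i$ shows that $2|a_i|\in\{0,1\}$, so this function is a dictator.
\end{proof}

Often only one pair $(y,t)$ needs to be checked. Call $w$ \emph{symmetric} if $w(t)=w(1-t)$.

\begin{lemma}\label{lem:end}
If $w$ is nonincreasing, or is convex and symmetric, then $R_w(p,0)\le\lambda_w$ implies \eqref{eq:C}.
\end{lemma}

\begin{proof}
Let $y\in\{p,q\}$ and $s,t\in(0,1)$, and put $m:=(1-s)p$. The point $(1-s)y+st$ lies in $[m,1-m]$, and on this interval $w$ is largest at $m$. Hence $R_w(y,t)\le R_w(p,0)$.
\end{proof}

\subsection{Symmetric $\Phi$}

For every $\alpha\ge1$ we have $(\Phi^\sym_\alpha)''(t)=\alpha\bigl(t^{\alpha-2}+(1-t)^{\alpha-2}\bigr)$. Thus Theorem \ref{thm:sym} follows from Theorem \ref{thm:crit} and the next statement.

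\begin{proposition}\label{prop:sym}
The function $w(t)=t^{\alpha-2}+(1-t)^{\alpha-2}$ satisfies \eqref{eq:C} if $\alpha\in[2,5]$, and also if $\alpha\in[1,2)$ and $\rho\le\rho^*$.
\end{proposition}

\subsection{Asymmetric $\Phi$}

Likewise $\Phi_\alpha''(t)=\alpha t^{\alpha-2}$, so Theorem \ref{thm:asym} follows from Theorem \ref{thm:crit} and the next statement.

\begin{proposition}\label{prop:asym}
The function $w(t)=t^{\alpha-2}$ satisfies \eqref{eq:C} if $\alpha\in[2,3]$, and also if $\alpha\in(1,2)$ and $\rho\le\frac{1-\theta(\alpha)}{1+\theta(\alpha)}$.
\end{proposition}

\section{Proof of Proposition \ref{prop:sym}}\label{sec:sym}

\subsection{Case of $\alpha\in[2,4]$}

For $\alpha\in[2,3]$ we have $1\le w\le2$. For $\alpha\in[3,4]$ we have $\frac12\le t^2+(1-t)^2\le w(t)\le1$. In both cases,
\[
R_w(y,t)\le\tfrac12\sup w\le\inf w\le\lambda_w .
\]

\subsection{Case of $\alpha\in[4,5]$}

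Here $w$ is convex, $w\le1$, and $w(p)=w(q)$. So for $y\in\{p,q\}$,
\[
R_w(y,t)\le\int_0^1(1-s)\bigl[(1-s)w(y)+s\,w(t)\bigr]\dd s\le\frac{2w(p)+1}6 .
\]
Simpson's rule with remainder \cite[Section 5.1]{Atk} says that, for $w\in C^4[p,q]$, there is a $\xi\in[p,q]$ with
\[
\lambda_w=\frac{w(p)+4w(\frac12)+w(q)}6-\frac{(q-p)^4}{2880}\,w^{(4)}(\xi).
\]
We have $4w(\frac12)=2^{5-\alpha}\ge1$. Also $w^{(4)}\le0$, because $(\alpha-2)(\alpha-3)(\alpha-4)(\alpha-5)\le0$. Hence $\lambda_w\ge(2w(p)+1)/6$, and \eqref{eq:C} follows.

\subsection{Case of $\alpha=1$}\label{sec:one}

Now $w$ is the convex symmetric function $v(t):=1/(t(1-t))$. Direct integration gives
\[
\lambda_v=\frac2\rho\ln\frac qp,\qquad R_v(p,0)=-\frac{\ln q}{p^2},\qquad\text{so}\qquad
\lambda_v-R_v(p,0)=\frac{\psi(\rho)}{2\rho p^2}.
\]
By Lemma \ref{lem:end}, it suffices to know that $\psi\ge0$ on $[0,\rho^*]$. We have $\psi(0)=0$ and $\psi'(0)=2-2\ln2>0$, so $\psi$ is positive up to its first zero in $(0,1)$.

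Such a zero exists because $\psi(\frac12)=\frac14\ln\frac{243}{256}<0$. To see that it is unique, note that
\[
\psi''(\rho)=2\ln\frac{1+\rho}{1-\rho}-\frac2{1+\rho}-\frac2{(1+\rho)^2}
\]
is strictly increasing. By Rolle's theorem, $\psi$ (extended continuously to $\rho=1$) has at most three zeros in $[0,1]$, and two of them are $0$ and $1$.

\subsection{Case of $\alpha\in(1,2)$}

Again $w$ is convex and symmetric. The ratio
\[
r(t):=\frac{w(t)}{v(t)}=t^{\alpha-1}-t^\alpha+(1-t)^{\alpha-1}-(1-t)^\alpha
\]
is symmetric, and is concave term by term. Hence $r\le r(p)$ on $(0,p]$ and $r\ge r(p)$ on $[p,q]$. For $\rho\le\rho^*$, the previous case gives
\[
R_w(p,0)\le r(p)\,R_v(p,0)\le r(p)\,\lambda_v\le\lambda_w ,
\]
and Lemma \ref{lem:end} applies. \qed

\section{Proof of Proposition \ref{prop:asym}}\label{sec:asym}

\subsection{Case of $\alpha\in[2,3]$}

Since $t\le w(t)\le1$, we have $R_w(y,t)\le\frac12=\frac{p+q}2\le\lambda_w$.

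\subsection{Case of $\alpha\in(1,2)$}\label{sec:asymlow}

Here $w$ is decreasing. With $x:=p/q=\frac{1-\rho}{1+\rho}$, direct integration gives
\[
\lambda_w=\frac{p^{\alpha-2}(x^{2-\alpha}-x)}{(\alpha-1)(1-x)},\qquad
R_w(p,0)=\frac{p^{\alpha-2}}\alpha,\qquad\text{so}\qquad
\lambda_w-R_w(p,0)=\frac{p^{\alpha-2}\,\kappa_\alpha(x)}{(\alpha-1)(1-x)}.
\]
The function $\kappa_\alpha$ is strictly concave on $[0,1]$, with $\kappa_\alpha(0)<0$, $\kappa_\alpha(1)=0$, and $\kappa_\alpha'(1)=-(\alpha-1)^2/\alpha<0$. It therefore has exactly one zero $\theta(\alpha)$ in $(0,1)$, and it is nonnegative on $[\theta(\alpha),1]$. The hypothesis on $\rho$ says precisely that $x\ge\theta(\alpha)$, so Lemma \ref{lem:end} applies. \qed

\section{Sharpness of the Criterion}\label{sec:converse}

This section is not needed for Theorems \ref{thm:sym} and \ref{thm:asym}. It explains why our thresholds are the same as those of \cite{Yu}. Let $\Gamma$ be the supremum of $\E\Phi(g)$ over finitely supported random pairs $(h,g)$ such that
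\[
h\text{ is uniform on }\{p,q\},\qquad 0\le g\le1,\qquad \E[g-h]=0,\qquad \E\bigl[(g-\tfrac12)(g-h)\bigr]\le0 .
\]
After the substitution $g=\frac12+\rho Z$, $h=\frac12+\rho S$, this is the bound $\Gamma_\rho(\frac12)$ of \cite[Theorem 3]{Yu}.

\begin{proposition}
Let $\Phi$ be continuous on $[0,1]$ and $C^2$ on $(0,1)$, with $w:=\Phi''>0$. Then $\Gamma=\frac12(\Phi(p)+\Phi(q))$ if and only if \eqref{eq:C} holds.
\end{proposition}

\begin{proof}
If \eqref{eq:C} holds, then \eqref{eq:id} gives $\Phi(g)-\Phi(h)\le c(g-h)+\lambda_w(g-\frac12)(g-h)$. By continuity this remains true for $g\in\{0,1\}$. Hence $\E\Phi(g)\le\E\Phi(h)$ for every admissible pair, with equality for $g=h$.

Suppose instead that $R_w(y,t)>\lambda_w$ for some $y\in\{p,q\}$ and $t\in(0,1)$. By continuity we may take $t\ne y$. Let $(h,g)$ take the values
\[
(y,\,t),\qquad(y,\,y+b),\qquad(1-y,\,1-y+b')
\]
with probabilities $\varepsilon$, $\frac12-\varepsilon$, and $\frac12$. The equations $\E[g-h]=0$ and $\E[(g-\frac12)(g-h)]=0$ hold at $\varepsilon=b=b'=0$. At that point their Jacobian determinant with respect to $(b,b')$ is $(1-2y)/4\ne0$. By the implicit function theorem, for small $\varepsilon>0$ they have a solution with $b,b'=O(\varepsilon)$. This pair is admissible, and \eqref{eq:id} gives
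\[
\E\Phi(g)-\E\Phi(h)=\varepsilon\bigl(R_w(y,t)-\lambda_w\bigr)(t-y)^2+O(\varepsilon^2)>0 .\qedhere
\]
\end{proof}

The formulas in Sections \ref{sec:one} and \ref{sec:asymlow} show that \eqref{eq:C} fails, for $t$ near $0$, beyond the two thresholds found there. The exponents $5$ and $3$ are also the largest for which \eqref{eq:C} holds at every $\rho$. Indeed, let $\alpha>2$ and $\rho\to1$. Then $R_w(q,q)=w(q)/2\to\frac12$, while $\lambda_w$ tends to $2/(\alpha-1)$ in the symmetric case and to $1/(\alpha-1)$ in the asymmetric case.

\end{document}
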